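\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limiting absorption in Krein spaces]{A short proof of the limiting
absorption principle\\ in Krein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
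Georgescu, G\'erard and H\"afner showed that if a selfadjoint operator $H$ on a
Krein space satisfies a Mourre estimate near an interval $J$ on which it is of
positive type, then
\[
\sup_{z\in J\pm\ii]0,\nu]}
\|\jap{\veps A}^{-s}(H-z)^{-1}\jap{\veps A}^{-s}\|<\infty,\quad s>\tfrac12,
\]
where the conjugate operator $A$ generates a $C_0$-group and $\veps,\nu>0$ are
small. We give a short self-contained proof. The Cayley transform of $H$ is
deformed by a single finite difference along the group, and the estimate follows
from Gronwall's lemma, with no commutator expansion. The proof requires $H$ to be
of class $C^\alpha(A)$ for some $\alpha>1$ instead of $\alpha>3/2$, and the space
need not be Hilbertizable.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Mourre \cite{M}, positive commutators have been the standard
source of weighted resolvent estimates for selfadjoint operators on Hilbert
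spaces, see \cite{PSS,ABG}. The Klein-Gordon equation in an electric field does
not fit into this theory, because its conserved hermitian forms are in general
indefinite. This led Georgescu, G\'erard and H\"afner \cite{GGH} to extend
Mourre's theorem to Krein spaces. The purpose of this paper is to give an
elementary proof of their result. We first recall what it says and how it was
proved.

\subsection{Resolvent estimates on Krein spaces}
Let $H$ be selfadjoint on a Krein space $\cH$, and let $A$ generate a $C_0$-group
and differ from its Krein adjoint by a bounded operator. Let $\varphi$ be a cutoff
function equal to $1$ near a compact interval $J$. The main theorem of \cite{GGH}
(Thm.~7.9 there) assumes that $H$ is of class $C^\alpha(A)$ with $\alpha>3/2$,
that $\varphi(H)$ is carried by a positive projection, and that
\[
\varphi(H)\Re[H,\ii A]\varphi(H)\geq a\varphi(H)^2,\quad a>0.
\]
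Its conclusion is that $\jap{\veps A}^{-s}(H-z)^{-1}\jap{\veps A}^{-s}$ stays
bounded as $z$ approaches $J$, for $s>1/2$ and $\veps$ small.

The proof in \cite{GGH} follows the energy method of \cite{G}, itself inspired by
\cite{GJ}. One commutes $H$ with $f(\veps A)$, where $f'(\tau)=\jap{\tau}^{-2s}$.
As the group may grow exponentially, this is costly. It takes a bounded
holomorphic functional calculus for $A$, a comparison of the fractional powers of
$\jap{\veps A}$ and $\jap{\veps A^*}$, the regularity of functions of $H$ with
respect to $A$, and commutator expansions with weighted remainders
\cite[Sects.~5, 6]{GGH}. The first of these tools requires $\cH$ to be
Hilbertizable, and the last one requires $\alpha>3/2$.

Our Thm.~\ref{th:main} gives the same conclusion for any $\alpha>1$, on any
$K$-space. None of the four tools is used.

\subsection{Method of differential inequalities}
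Let $U$ be the Cayley transform of $H$. We replace it by
\begin{equation}\label{eq:intro}
U_t=U-\ii\big(\e^{-\ii tA}U\e^{\ii tA}-U\big),\quad t\geq0.
\end{equation}
Two observations make the proof short. First, the cutoff $\varphi(H)$ and the
indefiniteness of the form can be disposed of together, before any commutator is
taken: on approximate eigenvectors of $U$, both the Krein form and the commutator
dominate the square of the Banach norm. This yields a quadratic estimate for
$(U_t-\zeta)^{-1}$. Second, $\partial_tU_t=[U_t,A]+O(t^{\alpha-1})$ by a one-line
computation, which yields a linear differential inequality. The group acts on
$U$ only for small times, so its growth plays no role there.

The scheme of a quadratic estimate followed by a differential inequality is due
to Mourre \cite{M}, and the use of $t$-dependent weights goes back to \cite{PSS},
see also \cite[Ch.~7]{ABG}. In \cite{BGS} an operator $S$ of low regularity is
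deformed into $\xi(t[\,\cdot\,,A])S$, with $\xi\in C_0^\infty(\R)$ equal to $\e^x$
near $0$. Formula \eqref{eq:intro} is the variant $\xi(x)=1-\ii(\e^{\ii x}-1)$,
which needs no smoothing. For unitary operators and contractions on Hilbert
spaces, Mourre's method was developed in \cite{ABCF,FRT,AB,K}, and the Cayley
transform is used in \cite{FRT,K}. The closest of these works to ours is
\cite{K}: our Prop.~\ref{pr:quad} is an indefinite counterpart of its
Prop.~3.2, and rests likewise on the defect of unitarity of the deformed
operator. Testing the sign of a Krein form on approximate eigenvectors is the idea
behind the spectral points of positive type of \cite{LMM}. No result of these
papers, or of \cite{GGH}, is used in the proofs.

\subsection{Plan of the paper}
Sects.~\ref{s:K} and \ref{s:groups} give the definitions, which are those of
\cite{GGH}, together with one lemma on $\varphi(H)$ and one on the weights. The
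theorem is stated and proved in Sect.~\ref{s:bv}.

\section{$K$-spaces and functional calculus}\label{s:K}

In this section we fix the framework and prove the only estimate on $\varphi(H)$
that we need. Throughout the paper $c,C$ are strictly positive constants, which
may change from line to line. They never depend on the vectors involved, on the
spectral parameter, or on $t$.

\subsection{Notations}
A \emph{$K$-space} is a complex Banach space $\cH$ with a continuous hermitian
form $\bk{\cdot}{\cdot}$, linear in the second argument, such that each continuous
linear form on $\cH$ equals $\bk{u}{\cdot}$ for exactly one $u\in\cH$. It is a
\emph{Krein space} if its norm is equivalent to a Hilbert norm. Adjoints always
refer to $\bk{\cdot}{\cdot}$. By the open mapping and Hahn-Banach theorems,
\begin{equation}\label{eq:dual}
c\|v\|\leq\sup_{\|u\|\leq1}|\bk{u}{v}|\leq C\|v\|.
\end{equation}
Hence $\|T^*\|\leq C\|T\|$ for $T\in B(\cH)$. If $T$ and $T^*$ are both bounded
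from below, then $T$ is injective with closed and dense range, so it is
invertible.

A \emph{positive projection} is an operator $\Pi=\Pi^2=\Pi^*\in B(\cH)$ with
$\bk{u}{\Pi u}\geq0$ for all $u$. If $v=\Pi v$, the Cauchy-Schwarz inequality for
$\bk{\cdot}{\Pi\,\cdot}$ gives $|\bk{u}{v}|^2\leq C\|u\|^2\bk{v}{v}$. So by
\eqref{eq:dual}
\begin{equation}\label{eq:pos}
\bk{v}{v}\geq c\|v\|^2,\quad v\in\Ran\Pi.
\end{equation}

\subsection{Smooth functional calculus}
Let $H=H^*$ be densely defined, with resolvent $R(z)=(H-z)^{-1}$. Its resolvent
set $\rho(H)$ is stable under conjugation and $R(z)^*=R(\bar z)$. A real point
belongs to $\beta(H)$ if it has a real neighborhood $I$ such that $R(z)$ exists
and is $O(|\Im z|^{-n})$ on $I\pm\ii]0,\nu_0]$, for some $n\in\mathbb N$ and
$\nu_0>0$. For $\varphi\in C_0^\infty(\beta(H))$ one sets
\begin{equation}\label{eq:calc}
\varphi(H)=\lim_{\eta\downarrow0}\frac1{2\pi\ii}
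\int\big(R(x+\ii\eta)-R(x-\ii\eta)\big)\varphi(x)\,dx.
\end{equation}
We recall the Helffer-Sj\"ostrand form \cite{HS} of this definition. By
compactness, the same $n,\nu_0$ serve near all of $\supp\varphi$. Take
$\chi\in C_0^\infty(]-\nu_0,\nu_0[)$ equal to $1$ near $0$ and put
\[
\tilde\varphi(\xi)=\chi(y)\sum_{k=0}^n\varphi^{(k)}(x)\frac{(\ii y)^k}{k!},
\quad \xi=x+\ii y,
\]
so that $\bar\partial\tilde\varphi=O(|y|^n)$. Green's formula for
$\tilde\varphi(\xi)R(\xi\pm\ii\eta)$ on the half-planes $\pm y>0$, followed by
dominated convergence, shows that the limit \eqref{eq:calc} exists in norm and
that
\begin{equation}\label{eq:HS}
\varphi(H)=\frac1\pi\int_\C\bar\partial\tilde\varphi(\xi)R(\xi)\,dx\,dy.
\end{equation}
Thus $\varphi(H)$ commutes with $R(z)$ and maps $\cH$ into $\Dom H$. By
\eqref{eq:calc} it is selfadjoint if $\varphi$ is real.

\begin{lemma}\label{lm:loc}
If $\varphi\in C_0^\infty(\beta(H))$ equals $1$ near a compact interval $J$, then
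\[
\|v-\varphi(H)v\|\leq C\|(H-\lambda)v\|,\quad v\in\Dom H,\ \lambda\in J.
\]
\end{lemma}

\begin{proof}
Insert $R(\xi)v=(\lambda-\xi)^{-1}\big(v-R(\xi)(H-\lambda)v\big)$ in
\eqref{eq:HS}. By the Cauchy-Pompeiu formula the first term contributes
$\tilde\varphi(\lambda)v=v$, hence
\[
v-\varphi(H)v=\frac1\pi\int_\C\frac{\bar\partial\tilde\varphi(\xi)}{\lambda-\xi}
R(\xi)(H-\lambda)v\,dx\,dy.
\]
The function $\bar\partial\tilde\varphi(\xi)R(\xi)$ is bounded, has compact
support, and vanishes on a complex neighborhood of $J$.
\end{proof}

\section{$C_0$-groups and regular operators}\label{s:groups}

In this section $W_t=\e^{\ii tA}$ is a $C_0$-group on the $K$-space $\cH$, and
$M,\gamma\geq0$ are such that $\|W_t\|\leq M\e^{\gamma|t|}$. The Krein structure
is said to be \emph{of class $C^1(A)$} if $A^*=A+B$ with $B$ bounded; in
particular $\Dom A^*=\Dom A$. This is one of the equivalent conditions by which
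the notion is defined in \cite[Subsect.~5.5]{GGH}.

\subsection{$C^\alpha(A)$ classes}
For $S\in B(\cH)$ let $S(t)=W_{-t}SW_t$. We write $S\in C^1(A)$ if $S(\cdot)$ is
strongly $C^1$, and then $S'$ is its derivative at $0$. Its derivative at $t$ is
$S'(t)=W_{-t}S'W_t$. Differentiating $W_tSf=S(-t)W_tf$ at $t=0$ we see that $S$
preserves $\Dom A$ and
\begin{equation}\label{eq:comm}
S'f=\ii(SA-AS)f,\quad f\in\Dom A.
\end{equation}
For $1<\alpha<2$, the class $C^\alpha(A)$ consists of the $S\in C^1(A)$ such that
\begin{equation}\label{eq:holder}
\|S'(t)-S'\|\leq C|t|^{\alpha-1},\quad|t|\leq1.
\end{equation}
By the group law, $S(\cdot)$ is then $C^1$ in norm. The classes with
$\alpha\geq2$ are contained in these, so we always take $1<\alpha<2$. Since
$S\mapsto S(t)$ is an algebra automorphism, $C^\alpha(A)$ is an algebra which
contains the inverses of its invertible elements, and
$(S^{-1})'=-S^{-1}S'S^{-1}$.

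A selfadjoint operator $H$ is \emph{of class $C^\alpha(A)$} if
$R(z_0)\in C^\alpha(A)$ for some $z_0\in\rho(H)$. For any other $z\in\rho(H)$ we
have $R(z)=XR(z_0)$ with $X=(1-(z-z_0)R(z_0))^{-1}$, so $R(z)\in C^\alpha(A)$ and
$R(z)'=XR(z_0)'X$. The commutator $H'=[H,\ii A]$ is the sesquilinear form on
$\Dom H$ determined by $R(z)'=-R(z)H'R(z)$, that is
\begin{equation}\label{eq:H'}
\bk{R(\bar z)u}{H'R(z)v}=-\bk{u}{R(z)'v},\quad u,v\in\cH.
\end{equation}
By the formula for $R(z)'$, it does not depend on $z$.

\subsection{Approximation of the weights}
For $s>0$ let $b_s$ be the Bessel kernel, defined by
$(1+\tau^2)^{-s/2}=\int\e^{\ii\tau x}b_s(x)\,dx$. The weights are the operators
\[
\jap{\veps A}^{-s}=\int W_{\veps x}\,b_s(x)\,dx,
\]
the integral being taken in the strong sense. Its convergence for
$\veps\gamma<1$ is part of the next proof.

\begin{lemma}\label{lm:weight}
Assume that the Krein structure is of class $C^1(A)$. Let $s>1/2$, $\veps>0$,
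$\veps\gamma<1$, and set $w=\jap{\veps A}^{-s}$, $\sigma=\min(s,3/4)$. For
$\|u\|,\|v\|\leq1$ there is a continuous path $[0,1]\ni t\mapsto f_t\in\cH$ with
$f_0=w^*u+wv$, of class $C^1$ and with values in $\Dom A$ for $t>0$, such that
\begin{equation}\label{eq:ft}
\|f_t\|\leq C,\qquad\|\dot f_t\|+\|Af_t\|+\|A^*f_t\|\leq Ct^{\sigma-1}.
\end{equation}
Here and below a dot denotes $d/dt$.
\end{lemma}

\begin{proof}
We write $b_s$ as a superposition of Gaussians, as in \cite[Sect.~V.3]{St}, and
cut off the narrow ones. Let $g(x)=(4\pi)^{-1/2}\e^{-x^2/4}$ and
$c_s=2/\Gamma(s/2)$. From
\[
(1+\tau^2)^{-s/2}=c_s\int_0^\infty r^{s-1}\e^{-r^2}\e^{-r^2\tau^2}dr,\qquad
\e^{-r^2\tau^2}=\int\e^{\ii\tau rx}g(x)\,dx
\]
we get $b_s(x)=c_s\int_0^\infty r^{s-2}\e^{-r^2}g(x/r)\,dr$. Set
\[
P_r=\int W_{\veps rx}\,g(x)\,dx,\qquad
w_t=c_s\int_t^\infty r^{s-1}\e^{-r^2}P_r\,dr.
\]
With $\theta=\veps\gamma<1$ we have
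$\|W_{\veps rx}\|\leq M\e^{\theta r^2}\e^{\theta x^2/4}$. So the double integral
converges absolutely, also for $t=0$, and $w_0=w$ by Fubini's theorem. For $r>0$
the operator $P_r=r^{-1}\int W_{\veps x}g(x/r)\,dx$ is norm continuous in $r$. It
maps $\cH$ into $\Dom A$, with
$\ii AP_r=-(\veps r)^{-1}\int W_{\veps rx}g'(x)\,dx$. Therefore
$\|P_r\|+r\|AP_r\|\leq C\e^{\theta r^2}$, and for $0<t\leq1$
\[
\|\dot w_t\|\leq Ct^{s-1}\leq Ct^{\sigma-1},\qquad
\|Aw_t\|\leq C\int_t^\infty r^{s-2}\e^{-(1-\theta)r^2}dr\leq Ct^{\sigma-1}.
\]
Since $w_tA\subset Aw_t$, the operator $w_t^*$ maps $\cH$ into $\Dom A^*$ and
$A^*w_t^*=(Aw_t)^*$. As $A^*=A+B$, the path $f_t=w_t^*u+w_tv$ has the required
properties.
\end{proof}

\section{Boundary values of resolvents}\label{s:bv}

In this section we prove Thm.~\ref{th:main}. We fix a $K$-space $\cH$, a
$C_0$-group as in Sect.~\ref{s:groups}, a selfadjoint operator $H$ and a compact
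interval $J$, and we assume:
\begin{itemize}
\item[(H1)] the Krein structure is of class $C^1(A)$, and $H$ is of class
$C^\alpha(A)$ for some $\alpha>1$;
\item[(H2)] there are a real $\varphi\in C_0^\infty(\beta(H))$ equal to $1$ near
$J$, a positive projection $\Pi$ and a number $a>0$ such that $\Phi=\varphi(H)$
satisfies $\Phi\Pi=\Phi$ and $\Phi(\Re H')\Phi\geq a\Phi^2$, i.e.
\[
\Re\bk{\Phi v}{H'\Phi v}\geq a\bk{\Phi v}{\Phi v},\quad v\in\cH.
\]
\end{itemize}

\subsection{Positive commutators for the Cayley transform}
The set $\rho(H)$ contains a pair $x_0\pm\ii y_0$ with $y_0>0$. Replacing $H$ by
$(H-x_0)/y_0$, and changing $J,\varphi,a$ accordingly, affects neither the
hypotheses nor the estimate to be proved. So we may assume $\pm\ii\in\rho(H)$.
Set
\[
Q=R(-\ii),\qquad U=(H-\ii)Q=1-2\ii Q,\qquad\kappa(z)=\frac{z-\ii}{z+\ii}.
\]
Then $U\in C^\alpha(A)$, $U^*=U^{-1}$, and
\begin{equation}\label{eq:cayley}
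U-\kappa(z)=\frac{2\ii}{z+\ii}(H-z)Q.
\end{equation}
Since $U'=-2\ii Q'$ and $R(\ii)U=Q$, formula \eqref{eq:H'} gives
\begin{equation}\label{eq:q}
q(u):=\Im\bk{Uu}{U'u}=2\Re\bk{Qu}{H'Qu},\quad u\in\cH.
\end{equation}

\begin{lemma}\label{lm:coer}
For $\omega\in\kappa(J)$ and $u\in\cH$ we have
\begin{equation}\label{eq:coer}
\min\big(\bk{u}{u},\,q(u)\big)\geq c\|u\|^2-C\|(U-\omega)u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\kappa(\lambda)$, $d=\|(U-\omega)u\|$ and $v=Qu$. By
\eqref{eq:cayley} and Lemma \ref{lm:loc}, both $\|(H-\lambda)v\|$ and
$\|v-\Phi v\|$ are at most $Cd$. As $u=(\lambda+\ii)v+(H-\lambda)v$, it follows
that
\begin{equation}\label{eq:near}
\|u-\Phi u\|\leq Cd,\qquad\|u\|\leq C\|\Phi v\|+Cd.
\end{equation}
Taking adjoints in $\Phi\Pi=\Phi$ we get $\Ran\Phi\subset\Ran\Pi$. So
\eqref{eq:pos}, \eqref{eq:q} and (H2) give
\[
\bk{\Phi u}{\Phi u}\geq c\|\Phi u\|^2,\qquad
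q(\Phi u)\geq2a\bk{\Phi v}{\Phi v}\geq c\|\Phi v\|^2.
\]
By \eqref{eq:near}, both right hand sides are at least $c\|u\|^2-Cd^2$. The two
forms are bounded, so replacing $\Phi u$ by $u$ changes their values by at most
$Cd\|u\|$. This error is absorbed by Young's inequality.
\end{proof}

\subsection{Quadratic estimate}
For $0\leq t\leq1$ let $U_t=(1+\ii)U-\ii U(t)$, as in \eqref{eq:intro}. Then
$U_t\in C^\alpha(A)$, and
\[
U_0=U,\qquad\dot U_t=-\ii U'(t),\qquad(U_t)'=(1+\ii)U'-\ii U'(t).
\]
Hence \eqref{eq:holder} gives the following two estimates in norm:
\begin{gather}
U_t=U-\ii tU'+O(t^\alpha),\label{eq:taylor}\\
E_t:=\dot U_t+\ii(U_t)'=(1-\ii)\big(U'(t)-U'\big)=O(t^{\alpha-1}).\label{eq:E}
\end{gather}

\begin{proposition}\label{pr:quad}
There is $\nu\in\,]0,1]$ such that $U_t-\kappa(z)$ is invertible for
$0\leq t\leq\nu$ and $z=\lambda+\ii\mu\in J+\ii]0,\nu]$. Its inverse $G_t$
satisfies $\|G_t\|\leq C(t+\mu)^{-1}$ and
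\begin{equation}\label{eq:quad}
\|G_tf\|^2+\|G_t^*f\|^2\leq\frac{C}{t+\mu}\big(|\bk{f}{G_tf}|+\|f\|^2\big),
\quad f\in\cH.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\leq t\leq1$ and $0<\mu\leq1$. Write $\zeta=\kappa(z)$,
$\omega=\kappa(\lambda)$, $T=U_t-\zeta$, $\delta=t+\mu$, and
$d=\|(U-\omega)u\|$ for $u\in\cH$. We have $|\omega|=1$, $|\zeta-\omega|\leq2\mu$
and $1-|\zeta|^2=4\mu/|z+\ii|^2\geq c\mu$. In particular $T=U-\omega+O(\delta)$.
Since also $U-\omega=-\omega U(U-\omega)^*$, we get
\begin{equation}\label{eq:d}
\|Tu\|\leq d+C\delta\|u\|,\qquad
d\leq C\|Su\|+C\delta\|u\|\quad\text{for }S=T\text{ and }S=T^*.
\end{equation}
We now expand $\bk{U_tu}{U_tu}-|\zeta|^2\bk{u}{u}$ in two ways, first with
$U_t=T+\zeta$ and then with \eqref{eq:taylor} and $U^*U=1$:
\[
\bk{Tu}{Tu}+2\Re\big(\zeta\bk{Tu}{u}\big)
=(1-|\zeta|^2)\bk{u}{u}+2t\,q(u)+O(t^\alpha)\|u\|^2.
\]
Apply Lemma \ref{lm:coer} on the right and the first inequality of \eqref{eq:d}
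on the left. As $\alpha<2$, this gives
\[
c\delta\|u\|^2\leq2|\bk{u}{Tu}|+Cd^2+C\delta^\alpha\|u\|^2.
\]
Next we use the second inequality of \eqref{eq:d} and
$|\bk{u}{T^*u}|=|\bk{u}{Tu}|$. Since $\alpha>1$, the terms
$O(\delta^\alpha)\|u\|^2$ are absorbed by the left hand side if $\delta\leq2\nu$
with $\nu$ small. We obtain
\begin{equation}\label{eq:apriori}
\delta\|u\|^2\leq C\big(|\bk{u}{Su}|+\|Su\|^2\big)
\quad\text{for }S=T\text{ and }S=T^*.
\end{equation}
The operators $S$ are uniformly bounded, so the right hand side is at most
$C\|u\|\|Su\|$. Thus $T$ and $T^*$ are bounded from below by $c\delta$. Hence $T$
is invertible and $\|G_t\|\leq C/\delta$. Finally \eqref{eq:quad} is
\eqref{eq:apriori} with $u=S^{-1}f$.
\end{proof}

\subsection{Boundary value estimates}
We can now prove the main result. It contains \cite[Thm.~7.9]{GGH}, which is the
case where $\cH$ is a Krein space, $\alpha>3/2$, $\Pi$ commutes with $H$ and
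$\veps$ is small.

\begin{theorem}\label{th:main}
Let $H$ be a selfadjoint operator on a $K$-space and let $A$ generate a
$C_0$-group with $\|\e^{\ii tA}\|\leq M\e^{\gamma|t|}$. Assume {\rm(H1)} and
{\rm(H2)}. Then there is $\nu>0$ such that $J\pm\ii]0,\nu]\subset\rho(H)$ and
\[
\sup_{z\in J\pm\ii]0,\nu]}
\|\jap{\veps A}^{-s}R(z)\jap{\veps A}^{-s}\|<\infty
\]
for all $s>1/2$ and all $\veps>0$ with $\veps\gamma<1$.
\end{theorem}

\begin{proof}
Let $\nu$, $z$ and $G_t$ be as in Prop.~\ref{pr:quad}. By \eqref{eq:cayley}, the
invertibility of $U-\kappa(z)$ means that $z\in\rho(H)$, and
\begin{equation}\label{eq:RG}
R(z)=\frac{2\ii}{(z+\ii)^2}\,G_0-\frac1{z+\ii}.
\end{equation}
For $\|u\|,\|v\|\leq1$ let $f_t$ be given by Lemma \ref{lm:weight}, and set
\[
F(t)=\bk{f_t}{G_tf_t},\qquad N(t)=1+|F(t)|.
\]
The function $F$ is continuous on $[0,\nu]$ and $C^1$ on $]0,\nu]$. We have
$\dot G_t=-G_t\dot U_tG_t$ and $(G_t)'=-G_t(U_t)'G_t$. So by \eqref{eq:E} and
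\eqref{eq:comm},
\[
\dot G_t=-\ii(G_t)'-G_tE_tG_t=G_tA-AG_t-G_tE_tG_t\quad\text{on }\Dom A.
\]
Consequently, for $t>0$,
\[
\dot F(t)=\bk{\dot f_t-A^*f_t}{G_tf_t}+\bk{G_t^*f_t}{\dot f_t+Af_t}
-\bk{G_t^*f_t}{E_tG_tf_t}.
\]
By \eqref{eq:quad}, $\|G_tf_t\|$ and $\|G_t^*f_t\|$ are at most
$Ct^{-1/2}N(t)^{1/2}$. Using \eqref{eq:ft}, \eqref{eq:E} and $N\geq1$ we get
\begin{equation}\label{eq:diff}
|\dot F(t)|\leq k(t)N(t),\qquad k(t)=C\big(t^{\sigma-3/2}+t^{\alpha-2}\big).
\end{equation}
The function $k$ is integrable on $]0,\nu]$ because $\sigma>1/2$ and $\alpha>1$.
Moreover $N(\nu)\leq C$ because $\|G_\nu\|\leq C/\nu$. Gronwall's lemma, run
backwards from $\nu$, gives
\[
N(t)\leq N(\nu)\exp\int_0^\nu k(r)\,dr\leq C,\quad0\leq t\leq\nu,
\]
uniformly in $z,u,v$. Taking $t=0$ and using \eqref{eq:RG}, we find
\[
|\bk{f}{R(z)f}|\leq C\quad\text{for all }f=w^*u+wv\text{ with }\|u\|,\|v\|\leq1.
\]
The same bound holds at $\bar z$, since $\bk{f}{R(\bar z)f}$ is the complex
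conjugate of $\bk{f}{R(z)f}$. For $z$ on either side of $J$, polarization gives
\[
4\bk{u}{wR(z)wv}=\sum_{j=0}^3\ii^{-j}\bk{w^*u+\ii^jwv}{R(z)(w^*u+\ii^jwv)}.
\]
Hence $|\bk{u}{wR(z)wv}|\leq C$, and $\|wR(z)w\|\leq C$ by \eqref{eq:dual}.
\end{proof}

\begin{remark}
The boundary values themselves exist. By \eqref{eq:diff} and the bound on $N$,
$F(t)\to F(0)$ as $t\to0$ uniformly in $z,u,v$. For fixed $t>0$, $F(t)$ is
Lipschitz in $z$ with constant $Ct^{-2}$, by the resolvent identity for $G_t$. So
the functions $z\mapsto F(0)$ are uniformly equicontinuous. By \eqref{eq:RG} and
polarization, $wR(z)w$ extends to a norm continuous function on each of the sets
$J\pm\ii[0,\nu]$.
\end{remark}

\begin{remark}
Hypothesis (H2) enters only through \eqref{eq:coer}. If $\pm\ii\in\rho(H)$, it
can therefore be replaced by that inequality, which involves neither a functional
calculus nor a projection.
\end{remark}

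\end{document}
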